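\documentclass[11pt,a4paper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tamb}{\mathsf{Tamb}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\coind}{\mathsf{coind}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\norm}{\mathsf{norm}}
\newcommand{\thr}{\mathsf{THR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uR}{\underline{R}}
\newcommand{\uT}{\underline{T}}
\newcommand{\uP}{\underline{P}}
\newcommand{\upi}{\underline{\pi}}
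\newcommand{\HC}{\underline{\mathrm{HC}}}

\begin{document}
\title{Equivariant Loday constructions via a universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindenstrauss, Richter and Zou proved that the tensor product of a finite $G$-set with a $G$-Tambara functor, and hence their Loday construction, commutes with restriction to subgroups. We give a short proof by describing the maps out of the tensor product. It uses neither coends nor double cosets. We also reprove their comparisons with $\upi_0$ of ring spectra and with Real topological Hochschild homology. We show that their comparison with the twisted cyclic nerve holds exactly when the group acts trivially on the underlying ring.
\end{abstract}
\maketitle

\section{Introduction}

In this note we simplify the proofs of the principal results on the equivariant Loday construction of Lindenstrauss, Richter and Zou \cite{lrz}. For a finite group $G$, a simplicial $G$-set $X_\cdot$ and a $G$-Tambara functor $\uR$, this is the simplicial Tambara functor
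\[ \cL^G_{X_\cdot}(\uR)=\{[k]\mapsto X_k\otimes\uR\}, \]
formed with the tensor product of Hill, Mazur and Hoyer \cite{hm,hoyer}. No theorem of \cite{lrz} is designated as the main one. We take it to be the restriction theorem \cite[Theorem 3.11]{lrz}, whose proof is the most involved in that paper. It provides, for $H\leq G$, an isomorphism
\[ i_H^*(X\otimes\uR)\cong i_H^*X\otimes i_H^*\uR \]
that is natural in $\uR$ and with respect to all maps of finite $G$-sets $X$. We also treat the three comparisons announced in the abstract of \cite{lrz}.

The only earlier proof of the restriction theorem that we know is the one in \cite{lrz}, which extends Hoyer's double coset formula \cite[Theorem 2.5.1]{hoyer}. It writes norms as coends, brings their elements into a standard form, and decomposes these over double cosets. One then has to check independence of the chosen standard form, and naturality for four kinds of maps.

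We work with maps out of $X\otimes\uR$ instead of elements. In Section \ref{sec:def} we identify them with morphisms of Tambara functors that are defined only on $G$-sets over $X$. In Section \ref{sec:change} the restriction theorem then reduces to the two triangle identities for induction and restriction of $G$-sets. The argument uses no result of \cite{lrz}, and the double coset formula for $i_H^*N_K^Gi_K^*\uR$ is a consequence.

The ingredients have precedents. Our sets of morphisms over $X$ are a coordinate-free form of Hill's coefficient system of Tambara maps \cite[\S 3]{hill}, and Spitz studies norms by means of slice categories \cite{spitz}. The closest statement in \cite{lrz} is Lemma 3.3, which gives a right adjoint of $X\otimes(-)$ for each fixed $X$. Our Lemma \ref{lem:coind} is a version over $X$ of the restriction--coinduction adjunction of \cite[Proposition 18.3]{strickland} and \cite[Theorem 6.4]{bh}. Ullman \cite{ullman} uses the same device of comparing right adjoints to restrict free Tambara functors.

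Section \ref{sec:pi0} contains the comparison with $\upi_0$, and Section \ref{sec:circles} deals with circles. The two results about spectra rest on quoted homotopy theory, as they do in \cite{lrz}. The gain there is more modest: compatibility with the simplicial structure maps becomes automatic. The identification with the twisted cyclic nerve in \cite[Theorem 7.1]{lrz} needs an additional hypothesis, and Theorem \ref{thm:rot} gives the necessary and sufficient one.

\section{Definitions and a universal property} \label{sec:def}

Throughout, $G$ is a finite group, $G$-sets are finite, and simplicial $G$-sets are finite in each degree. A $G$-Tambara functor $\uR$ \cite[\S 2]{tambara} has a commutative ring $\uR(W)$ for each $G$-set $W$, and functorial operations
\[ \res_u\colon\uR(W)\to\uR(V),\qquad \tr_u,\norm_u\colon\uR(V)\to\uR(W) \]
for each $G$-map $u\colon V\to W$. It takes disjoint unions to products, its transfers and norms commute with restrictions in pullback squares, and each exponential diagram gives a distributive law. Morphisms are families of functions that commute with the three operations. We write $\tamb_G$ for the resulting category.

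We recall the tensor product of \cite{hm,hoyer}. The coproduct in $\tamb_G$ is the box product $\Box$ \cite[\S 9]{strickland}. For $K\leq G$ the restriction $i_K^*\colon\tamb_G\to\tamb_K$ is given by $i_K^*\uR(B)=\uR(G\times_KB)$, and the norm $N_K^G$ is its left adjoint \cite[Theorem 2.3.3]{hoyer}. For $X=\coprod_{j=1}^m G/K_j$ one sets
\[ X\otimes\uR=N_{K_1}^Gi_{K_1}^*\uR\mathbin{\Box}\dots\mathbin{\Box}N_{K_m}^Gi_{K_m}^*\uR. \]

A $G$-map acts on this coproduct orbit by orbit, with projections acting by counits and isomorphisms by conjugation. One formula covers both cases. Let $f\colon G/K\to G/L$ send $eK$ to $gL$. Let $i_f^*\colon\tamb_L\to\tamb_K$ be restriction along the embedding $k\mapsto g^{-1}kg$ of $K$ in $L$, and let $N_f$ be its left adjoint. The isomorphisms
\begin{equation}\label{eq:ind}
G\times_KB\cong G\times_L(L\times_KB),\qquad [a,b]\mapsto[ag,[e,b]],
\end{equation}
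identify $i_K^*$ with $i_f^*i_L^*$, and therefore $N_K^G$ with $N_L^GN_f$. Then $f\otimes\uR$ is the map
\begin{equation}\label{eq:maps}
N_K^Gi_K^*\uR\cong N_L^GN_fi_f^*i_L^*\uR\xrightarrow{\ N_L^G(\mathrm{counit})\ }N_L^Gi_L^*\uR.
\end{equation}
We use nothing about the tensor product beyond this definition.

\begin{defn}
Let $X$ be a $G$-set and let $\uR,\uT\in\tamb_G$. A \emph{morphism from $\uR$ to $\uT$ over $X$} is a family of functions
\[ \varphi_w\colon\uR(W)\to\uT(W),\qquad\text{one for each $G$-map } w\colon W\to X, \]
such that for every $G$-map $u\colon V\to W$
\[ \varphi_{wu}\res_u=\res_u\varphi_w,\qquad \varphi_w\tr_u=\tr_u\varphi_{wu},\qquad \varphi_w\norm_u=\norm_u\varphi_{wu}. \]
We denote the set of these by $\Hom_X(\uR,\uT)$. A $G$-map $f\colon X\to Y$ induces a function $f^*\colon\Hom_Y(\uR,\uT)\to\Hom_X(\uR,\uT)$ by $(f^*\varphi)_w=\varphi_{fw}$.
\end{defn}

A morphism over a point is just a morphism of Tambara functors.

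\begin{prop}\label{prop:up}
There is a bijection $\tamb_G(X\otimes\uR,\uT)\cong\Hom_X(\uR,\uT)$ that is natural in $X$, $\uR$ and $\uT$.
\end{prop}

\begin{proof}
Both sides turn disjoint unions in $X$ into products. On the right this holds because a $G$-set over $X\amalg Y$ splits into its parts over $X$ and over $Y$, and the values and operations of $\uR$ and $\uT$ split accordingly. So we need only consider orbits and maps between them.

The functor $B\mapsto(G\times_KB\to G/K)$ is an equivalence from $K$-sets to $G$-sets over $G/K$; an inverse takes the fibre over $eK$. This gives the second of the bijections
\begin{equation}\label{eq:orbit}
\tamb_G(N_K^Gi_K^*\uR,\uT)\cong\tamb_K(i_K^*\uR,i_K^*\uT)\cong\Hom_{G/K}(\uR,\uT),
\end{equation}
and the first is the adjunction. Both are natural in $\uR$ and $\uT$.

Let $f\colon G/K\to G/L$ be a $G$-map, and suppose that $\Phi$, $\alpha$ and $\varphi$ correspond to each other under \eqref{eq:orbit} for $L$. By \eqref{eq:maps}, transposing $\Phi\circ(f\otimes\uR)$ across $N_L^G$ gives $\alpha\circ\mathrm{counit}$, and transposing this across $N_f$ gives $i_f^*\alpha$. The family $f^*\varphi$ also corresponds to $i_f^*\alpha$, because the isomorphism \eqref{eq:ind} lies over $f$. This is naturality in $X$.
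\end{proof}

\section{Change of groups} \label{sec:change}

Fix $H\leq G$. We write $i_H^*W$ for the $H$-set underlying a $G$-set $W$. Disjoint unions, pullbacks and exponential diagrams are formed on underlying sets. Hence every $H$-Tambara functor $\uT$ gives a $G$-Tambara functor $\coind\,\uT$ with $(\coind\,\uT)(W)=\uT(i_H^*W)$.

\begin{lem}\label{lem:coind}
There is a bijection
\[ \Hom_X(\uR,\coind\,\uT)\cong\Hom_{i_H^*X}(i_H^*\uR,\uT) \]
that is natural in the $G$-set $X$, in $\uR\in\tamb_G$ and in $\uT\in\tamb_H$.
\end{lem}

\begin{proof}
We omit $i_H^*$ on sets and their maps. For an $H$-set $B$ and a $G$-set $W$ consider
\[ \eta\colon B\to G\times_HB,\quad b\mapsto[e,b],\qquad\qquad \varepsilon\colon G\times_HW\to W,\quad [g,z]\mapsto gz. \]
The first is the inclusion of the fibre over $eH$, and the second is isomorphic to the projection $G/H\times W\to W$. Their naturality squares are therefore pullbacks, so $\res_\eta$ and $\res_\varepsilon$ commute with restrictions, transfers and norms.

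An $H$-map $v\colon B\to X$ extends uniquely to a $G$-map $\tilde v\colon G\times_HB\to X$ with $\tilde v\eta=v$. For a $G$-map $w\colon W\to X$ we have $\tilde w=w\varepsilon$. Given $\varphi$ in the left-hand set and $\psi$ in the right-hand set, put
\[ \varphi^\flat_v=\res_\eta\,\varphi_{\tilde v}\colon\uR(G\times_HB)\to\uT(B),\qquad
\psi^\sharp_w=\psi_w\,\res_\varepsilon\colon\uR(W)\to\uT(W). \]
These families commute with the three operations because each factor does. The triangle identities $\varepsilon\eta=\id$ and $\varepsilon\circ(G\times_H\eta)=\id$ yield
\begin{align*}
(\varphi^\flat)^\sharp_w&=\res_\eta\,\varphi_{w\varepsilon}\,\res_\varepsilon=\res_\eta\,\res_\varepsilon\,\varphi_w=\varphi_w,\\
(\psi^\sharp)^\flat_v&=\res_\eta\,\psi_{\tilde v}\,\res_\varepsilon=\psi_v\,\res_{G\times_H\eta}\,\res_\varepsilon=\psi_v.
\end{align*}
The formula for $\psi^\sharp$ is natural in $\uR$ and $\uT$. It is natural in $X$ since $f^*(\psi^\sharp)$ and $(f^*\psi)^\sharp$ both have $w$-component $\psi_{fw}\res_\varepsilon$.
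\end{proof}

\begin{thm}[{\cite[Theorem 3.11]{lrz}}]\label{thm:main}
For every finite $G$-set $X$ and every $G$-Tambara functor $\uR$ we have an isomorphism of $H$-Tambara functors
\[ i_H^*(X\otimes\uR)\cong i_H^*X\otimes i_H^*\uR, \]
natural in $X$ and $\uR$.
\end{thm}

\begin{proof}
For $\uT\in\tamb_H$ there are bijections, natural in $X$, $\uR$ and $\uT$,
\begin{align*}
\tamb_H(i_H^*(X\otimes\uR),\uT)
&\cong\tamb_G(X\otimes\uR,\coind\,\uT)&&\text{by Lemma \ref{lem:coind} over a point}\\
&\cong\Hom_X(\uR,\coind\,\uT)&&\text{by Proposition \ref{prop:up}}\\
&\cong\Hom_{i_H^*X}(i_H^*\uR,\uT)&&\text{by Lemma \ref{lem:coind}}\\
&\cong\tamb_H(i_H^*X\otimes i_H^*\uR,\uT)&&\text{by Proposition \ref{prop:up} for $H$.}
\end{align*}
Now apply the Yoneda lemma.
\end{proof}

Applying the theorem in each simplicial degree gives the following. For the second statement, recall that Tambara functors for the trivial group are commutative rings.

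\begin{cor}\label{cor:loday}
For every simplicial $G$-set $X_\cdot$ we have $i_H^*\cL^G_{X_\cdot}(\uR)\cong\cL^H_{i_H^*X_\cdot}(i_H^*\uR)$. In particular, $\cL^G_{X_\cdot}(\uR)(G/e)$ is the ordinary Loday construction $\cL_{X_\cdot}(\uR(G/e))$. \qed
\end{cor}

\begin{rem}
The Weyl action of $g\in G$ at the free level is restriction along $\rho_g\colon G/e\to G/e$, $a\mapsto ag$. Let $\varphi\in\Hom_X(\uR,X\otimes\uR)$ correspond to the identity, and view $x\in X$ as a $G$-map $G/e\to X$. Under the isomorphism $(X\otimes\uR)(G/e)\cong\bigotimes_X\uR(G/e)$, the map $\varphi_x$ is the inclusion of the factor indexed by $x$. Since $x\rho_g=gx$, we have $g\cdot\varphi_x(r)=\varphi_{gx}(g\cdot r)$. We thus recover the diagonal action chosen in \cite[Remark 2.5]{lrz} and explained in \cite[\S 3]{lrz2}.
\end{rem}

\section{The comparison with ring spectra} \label{sec:pi0}

We model commutative $G$-ring spectra by commutative orthogonal ring spectra with $G$-action, with the genuine equivalences. Then $X\otimes A$ is $\bigwedge_{x\in X}A$ with the diagonal action, and $G/K\otimes A\cong N_K^Gi_K^*A$ \cite[\S 2.3]{hhr}. We write $[-,-]_G$ for maps in the homotopy category of commutative $G$-ring spectra. We quote the following facts.
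\begin{enumerate}
\item[(a)] For commutative ring spectra, the smash product is the coproduct, $N_K^G$ is left Quillen adjoint to $i_K^*$, and $i_K^*$ preserves cofibrant objects. Norms and smash products of connective cofibrant objects are connective \cite{hhr}.
\item[(b)] Every $G$-Tambara functor $\uT$ is $\upi_0$ of an Eilenberg--MacLane commutative $G$-ring spectrum $H\uT$. For connective $E$, the map $\upi_0\colon[E,H\uT]_G\to\tamb_G(\upi_0E,\uT)$ is bijective \cite[Theorems 1.2 and 1.3]{ullman}.
\end{enumerate}
The proof in \cite{lrz} tacitly treats norms and smash products as derived. We make this explicit by taking $A$ cofibrant.

\begin{prop}[{\cite[Proposition 6.2]{lrz}}]
For a connective cofibrant commutative $G$-ring spectrum $A$ and a simplicial $G$-set $X_\cdot$, the simplicial Tambara functors $\cL^G_{X_\cdot}(\upi_0A)$ and $\upi_0\cL^G_{X_\cdot}(A)$ are isomorphic.
\end{prop}

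\begin{proof}
For a $G$-set $X$, the inclusions $\iota_x\colon A\to X\otimes A$ of the smash factors form a $G$-map $\iota\colon X_+\wedge A\to X\otimes A$. Given $w\colon W\to X$, let $\varphi_w$ send a class $a\colon\Sigma^\infty W_+\to A$ in $\upi_0A(W)$ to
\[ \Sigma^\infty W_+\xrightarrow{(w,\id)}X_+\wedge\Sigma^\infty W_+\xrightarrow{\id\wedge a}X_+\wedge A\xrightarrow{\ \iota\ }X\otimes A. \]
Over the orbit of a point $x$ with stabilizer $K$, this family is the one associated in \eqref{eq:orbit} with $\upi_0$ of the $K$-equivariant ring map $\iota_x$. So $\varphi$ is a morphism over $X$. By Proposition \ref{prop:up} it defines a map $\theta\colon X\otimes\upi_0A\to\upi_0(X\otimes A)$, which is natural in $X$ because $\iota$ is.

Choose orbit representatives $x_j\in X$ with stabilizers $K_j$. By (a), restriction along the $\iota_{x_j}$ is a bijection
\[ [X\otimes A,H\uT]_G\to\prod\nolimits_j[i_{K_j}^*A,i_{K_j}^*H\uT]_{K_j} \]
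for every $\uT$. By (b) and \eqref{eq:orbit} this bijection is $\tamb_G(\theta,\uT)$. Hence $\theta$ is an isomorphism.
\end{proof}

\section{Circles} \label{sec:circles}

We write $S^1=\Delta^1/\partial\Delta^1$. Its $k$-simplices are the weakly increasing words of length $k+1$ in the letters $0$ and $1$, with the two constant words identified. Counting zeros identifies $S^1_k$ with $\mathbb{Z}/(k+1)$.

\subsection{The rotation circle}
Fix a generator $g$ of $C_n$; it is called $\gamma^{-1}$ in \cite[\S 7.1]{lrz}. The $n$-gon $S^1_\rot$ has the simplices and structure maps of $C_n\times S^1$, except that $d_k(a,k)=(ag,0)$ in degree $k$. Restriction along multiplication by $g$ gives every $C_n$-Tambara functor $\uP$ a natural automorphism $g_{\uP}$, the Weyl action. The twisted cyclic nerve $\HC^{C_n}(\uP)$ of \cite[Definition 2.20]{bghl} is the cyclic bar construction $[k]\mapsto\uP^{\Box(k+1)}$, modified so that the last face first applies $g_{\uP}$ to the last factor.

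\begin{thm}[{compare \cite[Theorems 7.4 and 7.1]{lrz}}]\label{thm:rot}
Let $\uR$ be a $C_n$-Tambara functor and let $R=\uR(C_n/e)$.
\begin{enumerate}
\item The free level of $\cL^{C_n}_{S^1_\rot}(\uR)$ is the $n$-fold edgewise subdivision $\sd_n\cL_{S^1}(R)$.
\item If $C_n$ acts trivially on $R$, then $\cL^{C_n}_{S^1_\rot}(\uR)\cong\HC^{C_n}(N_e^{C_n}i_e^*\uR)$ as simplicial Tambara functors. Otherwise the two are not isomorphic, even as simplicial Mackey functors.
\end{enumerate}
\end{thm}

\begin{proof}
The simplicial set underlying $S^1_\rot$ is $\sd_nS^1$. Subdivision is precomposition with an endofunctor of $\Delta$, so it commutes with every functor applied degreewise. Thus (1) follows from Corollary \ref{cor:loday}.

Put $\uP=C_n/e\otimes\uR=N_e^{C_n}i_e^*\uR$. Both objects in (2) are cyclic bar constructions on $\uP$. The last face is twisted by $\rho_g\otimes\uR$ in the first and by $g_{\uP}$ in the second. By \eqref{eq:orbit}, a map $\uP\to\uT$ is determined by the ring map $\alpha=\varphi_{\id}\colon R\to\uT(C_n/e)$. Precomposition with $\rho_g\otimes\uR$ replaces $\alpha$ by $\varphi_{\rho_g}=g\alpha g^{-1}$. Precomposition with $g_{\uP}$ equals postcomposition with $g_{\uT}$, so it replaces $\alpha$ by $g\alpha$. If $g$ acts trivially on $R$, the two twists therefore agree.

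For the converse, consider $\pi_0$ at the free level. In the twisted cyclic nerve the $1$-simplex $1\otimes p$ has faces $p$ and $gp$, so $C_n$ acts trivially on $\pi_0$. On the other hand, collapsing $S^1_\rot$ to a point induces an equivariant surjection $\pi_0\cL^{C_n}_{S^1_\rot}(\uR)(C_n/e)\to R$. An isomorphism thus forces the action on $R$ to be trivial.
\end{proof}

\begin{rem}
The hypothesis in (2) is absent from \cite[Theorem 7.1]{lrz}. It fails, for example, for the fixed point $C_2$-Tambara functor of $\mathbb{C}$ with complex conjugation. That the rotation circle is sensitive to the choice of Weyl action on the norm is observed in \cite[\S 3]{lrz2}.
\end{rem}

\subsection{Real topological Hochschild homology}
The reflection circle $S^\sigma$ has two fixed vertices, joined by two parallel edges that $C_2$ interchanges. Let $\omega$ be the involution of $S^1_k$ that reverses a word and exchanges the two letters; on $\mathbb{Z}/(k+1)$ it is $j\mapsto-j$. The dihedral bar construction $B^{\mathrm{di}}A$ of a commutative $C_2$-ring spectrum $A$ is the cyclic bar construction $[k]\mapsto\bigwedge_{S^1_k}A$, with the involution that acts by $\omega$ on the indices and by the given involution on each factor.

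We quote the same two equivalences of $C_2$-spectra as \cite[\S 7.5]{lrz}. If $A$ is flat, then $\thr(A)\simeq|B^{\mathrm{di}}A|$ \cite[Theorem 2.23]{dmpr}. If $A$ is well-pointed in the sense required in \cite{akgh}, then $|B^{\mathrm{di}}A|\simeq A\otimes_{C_2}O(2)$ by that paper, whose current version calls the condition ``very well-pointed''. The argument below is the subdivision argument of \cite[\S 2.2]{dmpr}, carried out on the indexing circle. It replaces the analysis of the simplicial model of $O(2)$ in \cite{lrz}.

\begin{thm}[{compare \cite[Theorem 7.9]{lrz}}]
For every commutative $C_2$-ring spectrum $A$, the $C_2$-spectra $|B^{\mathrm{di}}A|$ and $|\cL^{C_2}_{S^\sigma}(A)|$ are isomorphic. Consequently, for flat and well-pointed $A$,
\[ \thr(A)\simeq A\otimes_{C_2}O(2)\simeq|\cL^{C_2}_{S^\sigma}(A)|. \]
\end{thm}

\begin{proof}
Segal's subdivision $(\sq Y)_k=Y_{2k+1}$ \cite{segal} turns a simplicial object with an order-reversing involution into a simplicial $C_2$-object, and $|\sq Y|\cong|Y|$ equivariantly. It commutes with functors applied degreewise, so $\sq B^{\mathrm{di}}A=\cL^{C_2}_{\sq S^1}(A)$. The nondegenerate simplices of $\sq S^1$ are the vertices $00=11$ and $01$, which $\omega$ fixes, and the parallel edges $0001$ and $0111$, which $\omega$ interchanges. Hence $\sq S^1\cong S^\sigma$.
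\end{proof}

\end{document}
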